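\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bohr chaoticity and horseshoes with errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a topological dynamical system is Bohr chaotic as soon as two disjoint closed sets have, for some power of the map, an independence set of density greater than $1/2$. The constant is optimal, and the criterion covers all semi-horseshoes as well as Herman's minimal diffeomorphism. Conversely, a Bohr chaotic system has horseshoes with an arbitrarily small proportion of errors, and every ergodic system of zero entropy is a factor of one of its ergodic measures. Each of these two properties characterizes the systems to which no weight is uniformly orthogonal. We also show that all algebraic $\Z^d$-actions of positive entropy are Bohr chaotic, and that Bohr chaoticity can be lost by reversing time.
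\end{abstract}

\maketitle

\section{Introduction}

By a \emph{weight} we mean a bounded complex sequence $(w_n)_{n\ge0}$ such that
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}|w_n|>0 .
\]
Let $T$ be a continuous self-map of a compact metric space $X$. The weight is \emph{orthogonal} to the system $(X,T)$ if
\begin{equation}\label{Orth}
\lim_{N\to\infty}\frac1N\sum_{n<N}w_nf(T^nx)=0\qquad\text{for all } f\in C(X),\ x\in X .
\end{equation}
It is \emph{uniformly orthogonal} if, for each $f$, the convergence is uniform in $x$. Following Fan, Fan, Ryzhikov and Shen \cite{FFRS}, we call the system \emph{Bohr chaotic} when no weight is orthogonal to it.
\medskip

The main theorem of \cite{FFRS} derives Bohr chaoticity from a \emph{horseshoe}, that is, a subsystem of some power $(X,T^\ell)$ conjugate to a full shift. Tal \cite{Tal} derived it from specification, and Kawaguchi \cite{Kaw} gave conditions based on shadowing. Hou, Lin and Tian \cite{HLT} answered Question 1 of \cite{FFRS} by showing that a \emph{semi-horseshoe} suffices: the subsystem need only factor onto the full shift. Their theorem applies to many classes of systems, but never to a minimal one. Indeed, a closed $T^\ell$-invariant subset of a minimal system is a finite union of $T^\ell$-minimal sets, and the full shift is not such a union.

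A semi-horseshoe allows one to prescribe an orbit at all multiples of $\ell$. We shall see that a little more than half of them is enough. Let $A_+,A_-$ be disjoint closed sets. A set $I\subset\N=\{0,1,\dots\}$ is an \emph{independence set} of this pair for $T^\ell$ if for every $s\in\{\pm1\}^\N$ there is $x\in X$ with
\[
T^{k\ell}x\in A_{s_k}\qquad\text{for all }k\in I .
\]
We call the pair a \emph{majority horseshoe} if, for some $\ell\ge1$, it has an independence set for $T^\ell$ of upper density greater than $1/2$. Semi-horseshoes correspond to $I=\N$.

\begin{thm}\label{thm:main}
Every system with a majority horseshoe is Bohr chaotic. More precisely, there exist $f\in C(X)$ and $c>0$ such that
\begin{equation}\label{Sidon}
\Big\|\sum_n a_n\,f\circ T^n\Big\|_\infty\ge c\sum_n|a_n|\qquad\text{for all }a\in\ell^1(\N),
\end{equation}
and for every weight there is a point $x$ such that
\begin{equation}\label{Quant}
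\limsup_{N\to\infty}\frac1N\Big|\sum_{n<N}w_nf(T^nx)\Big|\ge c\,\limsup_{N\to\infty}\frac1N\sum_{n<N}|w_n| .
\end{equation}
The first assertion becomes false if $1/2$ is replaced by any smaller number.
\end{thm}

For comparison, positive entropy is equivalent to the existence of a pair with an independence set of positive density. It is also equivalent to the validity of \eqref{Sidon}, for some $f$, along a set of times of positive density \cite{GW,HY,KL1,KL2}.
\medskip

Question 2 of \cite{FFRS} asks whether Herman's real-analytic minimal diffeomorphism of positive entropy \cite{Her1} fails to be Bohr chaotic. Tal \cite{Tal} constructed a minimal Bohr chaotic subshift, so minimality alone is no obstruction. Theorem \ref{thm:main} settles the question.

\begin{thm}\label{thm:Herman}
Herman's diffeomorphism has a majority horseshoe. Hence it is Bohr chaotic, although it has no semi-horseshoe.
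\end{thm}

Bohr chaoticity of $\Z^d$-actions is defined by averaging over the cubes $[0,N)^d$. Fan, Schmidt and Verbitskiy \cite{FSV} showed that it requires positive entropy. They proved it for principal algebraic actions of positive entropy, assuming when $d\ge2$ that the defining polynomial is atoral. For $d=1$, general automorphisms of compact abelian groups are treated in \cite{HLT}. Aiming at the inequality \eqref{Sidon} removes all these restrictions.

\begin{thm}\label{thm:alg}
Every $\Z^d$-action of positive entropy by automorphisms of a compact metrizable abelian group is Bohr chaotic.
\end{thm}

We turn to necessary conditions. A Bohr chaotic system is not uniquely ergodic \cite{FFRS}. Tal \cite[Theorem 2.2]{Tal} showed that it satisfies condition (ii) below, and deduced that it has a continuum of ergodic measures. We prove that it must contain horseshoes in an approximate sense. A pair of disjoint closed sets $A_\pm$ is an \emph{$\eta$-horseshoe of order $\ell$} if for every $K\ge1$ and every $s\in\{\pm1\}^K$ there is $x\in X$ with
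\[
\#\{0\le k<K:\ T^{k\ell}x\notin A_{s_k}\}\le\eta K .
\]
Here the places of the errors may depend on $s$. As in \cite{FFRS}, a pair is said to have \emph{disjoint steps} (of order $\ell$) if $A=A_+\cup A_-$ is disjoint from $T^jA$ for $0<j<\ell$.

\begin{thm}\label{thm:conv}
The following conditions are equivalent. In particular, every Bohr chaotic system satisfies all of them.
\begin{itemize}
\item[(i)] No weight is uniformly orthogonal to $(X,T)$.
\item[(ii)] For every system $(Y,S)$, every ergodic measure $\kappa$ on $Y$ and every $g\in C(Y)$ which is not zero $\kappa$-a.e., there are $f\in C(X)$ and a $T\times S$-invariant probability measure $\lambda$ with second marginal $\kappa$ such that $\int f\otimes g\,d\lambda\ne0$.
\item[(iii)] There is an $\eta$-horseshoe for some $\eta<1/2$.
\item[(iv)] Every ergodic automorphism of zero entropy of a standard probability space is a factor of $(X,\mu,T)$ for some ergodic measure $\mu$.
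\item[(v)] For every $\eta>0$ there is an $\eta$-horseshoe with disjoint steps.
\item[(vi)] $(X,T)$ is a subsystem of a Bohr chaotic system all of whose invariant measures are carried by $X$.
\end{itemize}
\end{thm}

By (vi), condition (iv) is the strongest possible necessary condition that depends only on the invariant measures. Tal asked whether (ii) implies Bohr chaoticity. The answer is negative.

\begin{thm}\label{thm:ex}
For every $\eta>0$ there is a two-sided subshift $(X,\sigma)$ which has an $\eta$-horseshoe of order $1$ and is not Bohr chaotic, while $(X,\sigma^{-1})$ is Bohr chaotic.
\end{thm}

We thus have
\[
\text{majority horseshoe}\ \Longrightarrow\ \text{Bohr chaotic}\ \Longrightarrow\ \eta\text{-horseshoe with }\eta<1/2 .
\]
The two outer conditions are unchanged when a homeomorphism is replaced by its inverse. So Theorem \ref{thm:ex} shows that both implications are strict. We do not obtain a characterization of Bohr chaoticity itself.
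\medskip

As in \cite{FFRS,HLT}, the difficulty in Theorem \ref{thm:main} is to obtain disjoint steps. Those papers shrink an invariant set lying over the full shift, and no such set is available here. We recode the itineraries instead, and minimize the number of visits per period. Our codes are random versions of comma-free codes \cite{GGW}; words without long overlaps play a similar role in \cite{Tal}.

The proof of Theorem \ref{thm:conv} borrows Keane's generalized Morse sequences \cite{Kea}, James's blocking argument for $\ell^1$ \cite{Jam}, and the spaces of concatenated orbit segments of \cite{AKLR}. It also uses a hierarchical random construction of subshifts, a method employed for related purposes in \cite{DS}. The passage through a tensor square in the proof of Theorem \ref{thm:alg} is suggested by the work of Bourgain and Lewko \cite{BL} and Pisier \cite{Pis} on Sidon systems.
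\medskip

Our methods leave two questions open.
\medskip

{\bf Question 1.} {\it Does an independence set of density exactly $1/2$ imply Bohr chaoticity?}
\medskip

{\bf Question 2.} {\it If $(X,T^2)$ is Bohr chaotic, must $(X,T)$ be Bohr chaotic?}
\medskip

The paper is organized as follows. Section \ref{Sect:Herman} proves Theorem \ref{thm:Herman} and the optimality of $1/2$. Section \ref{Sect:Sidon} gives a criterion for \eqref{Sidon}. Theorems \ref{thm:alg}, \ref{thm:main}, \ref{thm:conv} and \ref{thm:ex} are proved in Sections \ref{Sect:alg}, \ref{Sect:main}, \ref{Sect:conv} and \ref{Sect:ex} respectively. The codes are constructed in Appendix A. Throughout, $\|\cdot\|$ is the uniform norm, intervals of times consist of integers, and $[H]=\{1,\dots,H\}$.

\section{Herman's diffeomorphism has a majority horseshoe}\label{Sect:Herman}

\subsection{Independence density}
A \emph{family} over a finite alphabet $\Sigma$ is a tuple $\bA=(A_a)_{a\in\Sigma}$ of pairwise disjoint closed sets. We write $A$ for their union. Independence sets and $\eta$-horseshoes are defined for families just as for pairs.

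By compactness, the independence sets of $\bA$ for $T^\ell$ form a closed shift-invariant subset $\mathcal I$ of $\{0,1\}^\N$. By subadditivity, the limit
\[
d(\bA,T^\ell)=\lim_{N\to\infty}\frac1N\max_{I\in\mathcal I}|I\cap[0,N)|
\]
exists. We shall use two standard facts.
\begin{itemize}
\item[(D1)] If $I$ is a random independence set and $\mathbb P(k\in I)\ge\theta$ for all $k$, then $d(\bA,T^\ell)\ge\theta$.
\item[(D2)] There is an ergodic measure $\nu$ on $\mathcal I$ with $\nu(0\in I)=d(\bA,T^\ell)$.
\end{itemize}
The first follows by taking expectations. For the second, take a weak limit of the empirical measures of maximizing sets. It gives the value $d(\bA,T^\ell)$, and by (D1) so do almost all its ergodic components.

By (D2) and the ergodic theorem, $d(\bA,T^\ell)$ is the largest upper density of an independence set. If $T$ is invertible, reflecting finite independence sets shows that $d(\bA,T^{-\ell})=d(\bA,T^\ell)$.

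\subsection{Proof of Theorem \ref{thm:Herman}}
Let $Q={\rm SL}(2,\R)/\Gamma$, where $\Gamma$ is a cocompact lattice. Herman's diffeomorphism of $\mathbb T\times Q$ is
\[
(y,z)\mapsto(y+\alpha,M(y)z),\qquad
M(y)=\begin{pmatrix}\cos2\pi y&-\sin2\pi y\\ \sin2\pi y&\cos2\pi y\end{pmatrix}
\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},
\]
where $\lambda>1$ and $\alpha$ is a suitable irrational number. The cocycle $M$ has positive Lyapunov exponent for Lebesgue measure \cite{Her1,Her2}. So it suffices to prove the following.

\begin{prop}
Let $S$ be a homeomorphism of a compact metric space $Y$, with an ergodic measure $\kappa$. Let $M:Y\to{\rm SL}(2,\R)$ be continuous, with positive Lyapunov exponent for $\kappa$. Then the map $T(y,z)=(Sy,M(y)z)$ of $Y\times Q$ has a majority horseshoe.
\end{prop}

\begin{proof}
For a unit vector $v\in\R^2$ and $t\in\R$, let $h_v^t$ be the unipotent map $\xi\mapsto\xi+t\det(v,\xi)v$. If $g\in{\rm SL}(2,\R)$ and $gv=\pm rv'$, with $v'$ a unit vector, then
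\begin{equation}\label{horo}
g\,h_v^t=h_{v'}^{r^2t}\,g .
\end{equation}
Each flow $(h_v^t)$ is a horocycle flow on $Q$, hence minimal \cite{Hed,Fur}. Fix disjoint closed sets $V_\pm\subset Q$ with non-empty interiors. The set of pairs $(v,z)$ is compact, so there are $R,\delta>0$ with the following property: for all $v$, $z$ and each sign, $h_v^tz\in V_\pm$ for all $t$ in some subinterval of $[0,R]$ of length $\delta$.

Put $M_n(y)=M(S^{n-1}y)\cdots M(y)$. Oseledets' theorem gives, on an invariant set of full measure, measurable unit vectors $v(y)$ such that $M(y)v(y)\in\R v(Sy)$ and
\[
\rho_n(y):=|M_n(y)v(y)|^2\to\infty .
\]
Note that $\rho_{n+n'}(y)=\rho_n(y)\rho_{n'}(S^ny)$. For $\ell$ large, the set
\[
G=\{y:\ \delta\rho_n(y)\ge R\text{ for all }n\ge\ell\}
\]
has measure greater than $1/2$. By (D1), it remains to show that $I(y)=\{k:S^{k\ell}y\in G\}$ is an independence set of the pair $Y\times V_\pm$ for $T^\ell$.

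Fix $z\in Q$ and put $x_t=(y,h^t_{v(y)}z)$. By \eqref{horo},
\[
T^nx_t=\big(S^ny,\ h_{v(S^ny)}^{\rho_n(y)t}M_n(y)z\big).
\]
Let $k_1<k_2<\cdots$ be the elements of $I(y)$. Every interval of parameters $t$ of length $R/\rho_{k_i\ell}(y)$ contains a closed interval of length $\delta/\rho_{k_i\ell}(y)$ on which $T^{k_i\ell}x_t$ lies in whichever of $Y\times V_\pm$ we choose. Since $S^{k_i\ell}y\in G$, this length is at least $R/\rho_{k_{i+1}\ell}(y)$. We can therefore choose these intervals nested, and a common point realizes the given itinerary.
\end{proof}

\subsection{The constant $1/2$ is optimal}
Let $0<\theta<1/2$ and
\[
h=-\theta\log\theta-(1-\theta)\log(1-\theta)<\log2 .
\]
There is a uniquely ergodic subshift of $\{\pm1\}^\Z$ with entropy greater than $h$ \cite{Gri}. It has more than $e^{hN}\ge\sum_{i\le\theta N}\binom Ni$ words of length $N$. By the Sauer--Shelah lemma \cite{Sau}, the pair of cylinders $\{x_0=\pm1\}$ has an independence set with more than $\theta N$ elements in $[0,N)$, for every $N$. Hence it has one of density at least $\theta$. But uniquely ergodic systems are not Bohr chaotic \cite[Theorem 1.3]{FFRS}.

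\section{Observables with $\ell^1$ orbits}\label{Sect:Sidon}

This section reduces Bohr chaoticity to the construction of a suitable pair with disjoint steps. We first show that \eqref{Sidon} implies \eqref{Quant}.

\begin{lem}\label{lem:HB}
Let $(f_n)_{n\in\N^d}$ be bounded in $C(X)$. Suppose that $\|\sum a_nf_n\|\ge c\sum|a_n|$ for all finitely supported $a$, where $c>0$. Then for every bounded $(w_n)$ there is $x\in X$ with
\[
\limsup_{N\to\infty}\frac1{N^d}\Big|\sum_{n\in[0,N)^d}w_nf_n(x)\Big|\ge c\,\limsup_{N\to\infty}\frac1{N^d}\sum_{n\in[0,N)^d}|w_n| .
\]
\end{lem}

\begin{proof}
Choose $z_n$ of modulus one with $z_nw_n=|w_n|$. By the Hahn--Banach and Riesz theorems, there is a complex measure $\xi$ with $0<|\xi|(X)\le1/c$ and $\int f_n\,d\xi=z_n$ for all $n$. Denote the two sides of the desired inequality by $F(x)$ and $c\delta$. Fatou's lemma for bounded functions gives $\delta\le\int F\,d|\xi|$. So $F$ cannot be smaller than $c\delta$ everywhere.
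\end{proof}

Now let $C_\pm$ be a pair with disjoint steps of order $m$. A small open neighborhood $U$ of $C_+\cup C_-$ satisfies $U\cap T^{-j}U=\emptyset$ for $0<j<m$. Fix a continuous $f:X\to[-1,1]$ equal to $\pm1$ on $C_\pm$ and to $0$ outside $U$. For $b\in\ell^1(\N)$ write
\[
b(T)f=\sum_nb_n\,f\circ T^n,\qquad b_k^*=\max_{km\le n<(k+1)m}|b_n| .
\]

\begin{lem}\label{lem:block}
If $b$ is supported in $[0,Km)$, there is $s\in\{\pm1\}^K$ such that for every $x\in X$
\[
\|b(T)f\|\ge\frac12\sum_{k<K}|b_{km}|-2\sum_{k<K:\ T^{km}x\notin C_{s_k}}b_k^* .
\]
\end{lem}

\begin{proof}
Taking the signs of the real parts or of the imaginary parts, we find $s$ with $|\sum s_kb_{km}|\ge\frac12\sum|b_{km}|$. The sum of $b_nf(T^nx)$ over $km\le n<(k+1)m$ has at most one non-zero term. It equals $s_kb_{km}$ if $T^{km}x\in C_{s_k}$, and it always differs from $s_kb_{km}$ by at most $2b_k^*$.
\end{proof}

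\begin{prop}\label{prop:crit}
Suppose that for every finite word $s\in\{\pm1\}^K$ there is a probability measure $\mu_s$ on $X$ such that
\begin{equation}\label{rand}
\mu_s(T^{-km}C_{s_k})\ge 7/8\qquad(0\le k<K).
\end{equation}
Then $f$ satisfies \eqref{Sidon} for some $c>0$.
\end{prop}

\begin{proof}
Let $\mathsf S$ be the right shift on $\ell^1=\ell^1(\N)$, and let $|\zeta|=1$. We have
\[
\sum_k\big(b_k^*-|b_{km}|\big)\le\sum_{n\ge1}\big||b_n|-|b_{n-1}|\big|\le\|\mathsf Sb-\zeta b\|_1 .
\]
Integrating Lemma \ref{lem:block} against $\mu_s$, we get
\begin{equation}\label{slow}
\|b(T)f\|\ge\frac12\sum_k|b_{km}|-\frac14\sum_kb_k^*\ge\frac{\|b\|_1}{4m}-\frac12\|\mathsf Sb-\zeta b\|_1 .
\end{equation}
This holds for finitely supported $b$, hence for all $b\in\ell^1$.

Consider the Banach space of bounded sequences $\mathbf b=(b^i)_{i\ge1}$ in $\ell^1$ modulo null sequences, normed by $\limsup_i\|b^i\|_1$. Let $\mathcal N$ be the closed subspace on which $\|b^i(T)f\|\to0$. Since $(\mathsf Sb)(T)f=(b(T)f)\circ T$, the shift induces an isometry of $\mathcal N$ into itself. By \eqref{slow}, $\mathsf S-\zeta$ is bounded below on $\mathcal N$ whenever $|\zeta|=1$.

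On the other hand, an isometry of a non-zero complex Banach space has an approximate eigenvalue, for instance any boundary point of its spectrum, and this eigenvalue has modulus one. Hence $\mathcal N=\{0\}$, which is equivalent to \eqref{Sidon}.
\end{proof}

\section{Algebraic actions: Proof of Theorem \ref{thm:alg}}\label{Sect:alg}

Let $\alpha$ be the action, on the group $X$. Each character $\chi$ defines a factor map $x\mapsto(\chi(\alpha^nx))_{n\in\Z^d}$, and $X$ embeds in the countable product of these factors. So one of them has positive entropy. Since Bohr chaoticity passes to extensions, we may assume that $X$ is a closed shift-invariant subgroup of $\mathbb T^{\Z^d}$ and that $\chi(x)=e^{2\pi ix_0}$.

Take an ergodic measure $\mu$ of positive entropy. By Sinai's factor theorem for $\Z^d$ (see \cite{OW}), every Bernoulli action of smaller entropy is a factor of $(X,\mu,\alpha)$. Hence there is a Borel function $b:X\to\{-1,0,1\}$ such that the variables $b\circ\alpha^n$ are independent and symmetric, with $\beta=\int b^2d\mu>0$. Choose a real trigonometric polynomial $g$ with $\|g-b\|_{L^2(\mu)}\le\beta/6$.

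For any signs $(s_n)$, the processes $(b\circ\alpha^n)$ and $(s_n\,b\circ\alpha^n)$ have the same law. So there is a probability measure $\lambda$ on $X\times X$, with both marginals equal to $\mu$, under which $b(\alpha^nx')=s_nb(\alpha^nx)$ for all $n$. The Cauchy--Schwarz inequality gives
\[
s_n\int g(\alpha^nx)g(\alpha^nx')\,d\lambda\ge\beta-3\cdot\frac\beta6=\frac\beta2\qquad(n\in\Z^d).
\]
Separating real and imaginary parts, we obtain for all finitely supported $a$
\[
\Big\|\sum_na_n\,(g\otimes g)\circ(\alpha^n\times\alpha^n)\Big\|\ge\frac\beta4\sum_n|a_n| .
\]

Every character of $X$ has the form $\chi\circ p$, where $p$ is an integer combination of the maps $\alpha^k$. Therefore $g\otimes g$ is a finite sum $\sum_ic_i\,\chi\circ\pi_i$, where each $\pi_i(x,x')=p_i(x)+p_i'(x')$ is an equivariant map from $X\times X$ to $X$. It follows that
\[
\Big(\sum_i|c_i|\Big)\Big\|\sum_na_n\,\chi\circ\alpha^n\Big\|\ge\frac\beta4\sum_n|a_n| ,
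\]
and Lemma \ref{lem:HB} finishes the proof. \qed
\medskip

We remark that Corollary 3.2 in the arXiv version of \cite{FSV} asserts that completely positive entropy is necessary for an algebraic action to be Bohr chaotic. The product of a full shift with the trivial action on $\Z/2\Z$ shows that it is not.

\section{Proof of Theorem \ref{thm:main}}\label{Sect:main}

\subsection{Ideas of proof}
We can steer an orbit at many of the times $k\ell$. But it may also visit our sets at other times, and these visits may cancel the correlation that we create. By recoding, we first make the independence density tend to $1$ while the number of visits per period stays bounded. Let $D$ be the least possible bound.

Where an orbit makes $D$ visits per period in a periodic way, there is no room for any other visit. A marker placed once every $D$ periods then produces disjoint steps. The minimality of $D$ forces such orbits to exist, up to a few errors. Finally, a random choice of the code keeps these errors away from most occurrences of any given itinerary. This last point uses the fact that an independence set is fixed before the itinerary is chosen.

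\subsection{Recoding}
A set $\cW\subset\Sigma^K$ of words is \emph{$\delta$-separated} if
\[
\#\{0\le k<K:\ u_k\ne(vv')_{k+t}\}\ge\delta K
\]
for all $u,v,v'\in\cW$ and $0\le t<K$, except when $t=0$ and $u=v$. Here $vv'$ denotes concatenation. The following lemma is proved in Appendix A.

\begin{lem}\label{lem:code}
Let $0<\eps<1$ and $H(\eps)=\lceil64^{3/\eps}\rceil$. For every $K\ge1$, the set $[H(\eps)]^K$ contains a $(1-\eps)$-separated set of $2^K$ words.
\end{lem}

Let $\bA$ be a family over $\Sigma$ and let $\ell\ge1$. Let $W:\Sigma'\to\Sigma^K$ be an injection with $\frac12$-separated image. Let $\cE$ be a collection of subsets of $[0,2K)$, each with fewer than $K/4$ elements. For $b\in\Sigma'$, define $A'_b$ as the closed set of points $x$ for which there exist $b'\in\Sigma'$ and $E\in\cE$ such that
\begin{equation}\label{recode}
T^{k\ell}x\in A_{(W(b)W(b'))_k}\qquad\text{for all }k\in[0,2K)\setminus E .
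\end{equation}
We call $\bA'=(A_b')_{b\in\Sigma'}$ the \emph{recoding} of $(\bA,\ell)$ by $(W,\cE)$.

\begin{lem}\label{lem:recode}
{\rm(a)} The sets $A'_b$ are pairwise disjoint, and $A'\cap T^{-t\ell}A'=\emptyset$ for $0<t<K$.

{\rm(b)} If $\nu$ is an invariant measure on the independence sets of $\bA$ for $T^\ell$, then
\[
d(\bA',T^{K\ell})\ge\nu\{I:\ [0,2K)\setminus I\in\cE\}.
\]
\end{lem}

\begin{proof}
(a) Suppose that $x\in A'_b$ and $T^{t\ell}x\in A'_c$, with $0\le t<K$, and let $E,E'$ be the corresponding sets in \eqref{recode}. For $k<K$ we have $W(c)_k=(W(b)W(b'))_{k+t}$ unless $k\in E'$ or $k+t\in E$. There are fewer than $K/2$ exceptions, so $t=0$ and $c=b$.

(b) Let $I$ be an independence set of $\bA$. Given letters $b_0,b_1,\dots$ in $\Sigma'$, some point follows the itinerary $W(b_0)W(b_1)\cdots$ along $I$. Hence $\{j:\ [0,2K)\setminus(I-jK)\in\cE\}$ is an independence set of $\bA'$ for $T^{K\ell}$. Now apply (D1).
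\end{proof}

\subsection{Bounding the number of visits}
The \emph{multiplicity} of $(\bA,\ell)$ is the largest number of visits that an orbit can make to $A$ in $\ell$ consecutive times. For an integer $D\ge0$, consider the following property.
\begin{itemize}
\item[$P(D)$:] For every finite alphabet $\Sigma$ and every $\eps>0$, there are a family $\bA$ over $\Sigma$ and $\ell\ge1$ such that $d(\bA,T^\ell)>1-\eps$ and $(\bA,\ell)$ has multiplicity at most $D$.
\end{itemize}

\begin{lem}\label{lem:PD}
A system with a majority horseshoe satisfies $P(D)$ for some $D$.
\end{lem}

\begin{proof}
Let the pair $V_\pm$ have independence density greater than $1/2$ for $T^q$, and let $\nu_0$ be given by (D2). Put $H=H(1/2)$ and identify $[H]$ with a subset of $\{\pm1\}^r$. For $a\in[H]$, let $A_a$ be the set of $x$ such that, for each $i<r$, we have $T^{kq}x\in V_{a_i}$ for more than half of the $k\in[iL,(i+1)L)$. This defines a family $\bA$. Put $\ell=qrL$.

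Let $I$ be an independence set of $V_\pm$. Cut each interval $[jrL,(j+1)rL)$ into $r$ intervals of length $L$, and keep those $j$ for which $I$ contains more than half of each piece. These $j$ form an independence set of $\bA$ for $T^\ell$. By the ergodic theorem for $\nu_0$ and (D1), we can fix $L$ so that $d(\bA,T^\ell)>7/8$.

We claim that $P(\ell)$ holds. Given $\Sigma'$ and a large $K$, Lemma \ref{lem:code} provides an injection $W:\Sigma'\to[H]^K$ with $\frac12$-separated image. Let $\cE$ consist of all subsets of $[0,2K)$ with fewer than $K/4$ elements, and let $\bA'$ be the recoding. By (D2), the ergodic theorem and Lemma \ref{lem:recode}(b), $d(\bA',T^{K\ell})\to1$ as $K\to\infty$. By Lemma \ref{lem:recode}(a), the visits to $A'$ within $K\ell$ consecutive times are distinct modulo $\ell$. So there are at most $\ell$ of them.
\end{proof}

From now on, $D$ is the least integer for which $P(D)$ holds. Clearly $D\ge1$. Since $P(D-1)$ fails, there are an alphabet $\Sigma'$ and $\eps'\in(0,1)$ such that, for all families $\bA'$ over $\Sigma'$ and all $\ell'$,
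\begin{equation}\label{minimal}
d(\bA',T^{\ell'})>1-\eps'\ \Longrightarrow\ (\bA',\ell')\text{ has multiplicity at least }D .
\end{equation}
We fix $(\bA,\ell)$ given by $P(D)$ for
\[
\Sigma=\{-1,0,1\}\times[H],\qquad H=H(1/2),\qquad\eps=\frac1{64D^3}.
\]
We also fix $\nu$ as in (D2), so that $\nu(0\notin I)<\eps$. Put $m=D\ell$ and $B_i=\bigcup_hA_{(i,h)}$ for $i=-1,0,1$.

\subsection{Patterns have disjoint steps}
A \emph{pattern} is a set $\Pi\subset\Z$ which contains $0$ and is a union of $D$ residue classes modulo $m$, pairwise distinct modulo $\ell$. There are finitely many patterns. Let $C^\Pi$ be the closed set of points $x$ such that, for $0\le n<2m$,
\begin{equation}\label{pattern}
T^nx\in B_1\cup B_{-1}\ \text{ if }n\in\Pi,\qquad
T^nx\in B_0\ \text{ if }n\in(\Pi+\ell\Z)\setminus\Pi .
\end{equation}
These conditions involve $2D^2$ values of $n$. Put $C^\Pi_\pm=C^\Pi\cap B_{\pm1}$.

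\begin{lem}\label{lem:pattern}
The pair $C^\Pi_\pm$ has disjoint steps of order $m$.
\end{lem}

\begin{proof}
Let $x\in C^\Pi$. In each interval $[k\ell,(k+1)\ell)\subset[0,2m)$, condition \eqref{pattern} prescribes $D$ visits to $A$. The multiplicity is at most $D$, so there are no others. Hence, for $0\le n<2m$, we have $T^nx\in B_1\cup B_{-1}$ if and only if $n\in\Pi$.

Suppose that also $T^tx\in C^\Pi$, with $0<t<m$. Then $\Pi$ and $\Pi+t$ agree on $[t,t+m)$, so $\Pi+t=\Pi$. Thus $\Pi/m\Z$, which has $D$ elements, is a union of cosets of the subgroup generated by $t$. It follows that $m\mid Dt$, that is, $\ell\mid t$. But then $0$ and $t$ are elements of $\Pi$ which are congruent modulo $\ell$ and not modulo $m$, a contradiction.
\end{proof}

\subsection{End of the proof}

\begin{prop}\label{prop:key}
For every $J\ge1$ there is a pattern $\Pi$ with the following property: for every $s\in\{\pm1\}^J$, some probability measure $\mu_s$ satisfies
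\[
\mu_s(T^{-jm}C^\Pi_{s_j})\ge7/8\qquad(0\le j<J).
\]
\end{prop}

\begin{proof}
{\bf Step 1: a random word.} Let $M$ be large and $K=DM$. For $u\in\{\pm1\}^M$ and $s\in\{\pm1\}^J$, consider the set of occurrences
\[
O_s=\{0\le i<M-J:\ u_iu_{i+1}\cdots u_{i+J-1}=s\}.
\]
Let $\cE_u$ be the collection of all $E\subset[0,2K)$ such that $|E|<K/4$ and
\begin{equation}\label{generic}
\#\{i\in O_s:\ Di+\tau\in E\}\le\frac{|O_s|}{16D^2}\qquad\text{for all }s\in\{\pm1\}^J,\ \tau\in\Z .
\end{equation}

Fix $E\subset[0,2K)$ with $|E|\le2\eps K=M/(32D^2)$, and choose $u$ uniformly at random. The left-hand side of \eqref{generic} has mean at most $2^{-J}M/(32D^2)$, and it vanishes for $|\tau|\ge2K$. The variable $|O_s|$ has mean $2^{-J}(M-J)$. Changing one letter of $u$ changes each of these variables by at most $J$. By the bounded differences inequality \cite{McD}, each deviates from its mean by more than $M^{2/3}$ with probability at most $2\exp(-2M^{1/3}/J^2)$.

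There are $O(M)$ such variables. So, with probability tending to $1$ uniformly in $E$, all the $O_s$ are non-empty and $E\in\cE_u$. By the ergodic theorem, $|[0,2K)\setminus I|\le2\eps K$ with $\nu$-probability tending to $1$. By Fubini's theorem we can therefore fix $M$ and $u$ such that $2^K\ge|\Sigma'|$, all the $O_s$ are non-empty, and
\begin{equation}\label{good}
\nu\{I:\ [0,2K)\setminus I\in\cE_u\}>1-\eps' .
\end{equation}

{\bf Step 2: an orbit with $D$ visits.} Define $\tilde u\in\{-1,0,1\}^K$ by $\tilde u_{Di}=u_i$, and $\tilde u_k=0$ if $D\nmid k$. Take an injection $c:\Sigma'\to[H]^K$ with $\frac12$-separated image, and put
\[
W(b)=\big(\tilde u_k,\,c(b)_k\big)_{k<K}\in\Sigma^K .
\]
The image of $W$ is also $\frac12$-separated. Let $\bA'$ be the recoding of $(\bA,\ell)$ by $(W,\cE_u)$.

By \eqref{good}, Lemma \ref{lem:recode}(b) and \eqref{minimal}, there are $y\in X$ and $0\le n_1<\dots<n_D<K\ell$ with $T^{n_r}y\in A'$ for all $r$. Let $E_r\in\cE_u$ be a set as in \eqref{recode} for $T^{n_r}y$. By Lemma \ref{lem:recode}(a), the $n_r$ are distinct modulo $\ell$. Hence
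\[
\Pi=\{n_1-n_D,\dots,n_D-n_D\}+m\Z
\]
is a pattern. Put $x=T^{n_D}y$.

Each $n\in(\Pi+\ell\Z)\cap[0,K\ell)$ can be written in a unique way as
\begin{equation}\label{rk}
n=n_r-n_D+k\ell,\qquad1\le r\le D,\quad0\le k<2K,
\end{equation}
and $n\in\Pi$ if and only if $D\mid k$. Call $n$ \emph{bad} if $k\in E_r$. If $n$ is not bad, then
\begin{equation}\label{notbad}
T^nx=T^{k\ell}(T^{n_r}y)\in B_{(\tilde u\tilde u)_k},
\end{equation}
where $(\tilde u\tilde u)_k\ne0$ exactly when $n\in\Pi$.

{\bf Step 3: the measures.} Fix $s$ and $j<J$. For $i\in O_s$, consider the $2D^2$ times
\[
n\in(\Pi+\ell\Z)\cap\big[(i+j)m,\ (i+j+2)m\big).
\]
They lie in $[0,K\ell)$, because $i+j+2\le M$. The first of them corresponds to $r=D$ and $k=D(i+j)$, for which $\tilde u_k=u_{i+j}=s_j$. So if none of them is bad, \eqref{notbad} gives $T^{(i+j)m}x\in C^\Pi_{s_j}$.

In \eqref{rk}, these times have $k=Di+\tau$, where $(r,\tau)$ runs through a set of $2D^2$ pairs which does not depend on $i$. By \eqref{generic}, each pair yields a bad time for at most $|O_s|/(16D^2)$ values of $i\in O_s$. Thus $T^{(i+j)m}x\in C^\Pi_{s_j}$ for at least $\frac78|O_s|$ values of $i\in O_s$, and we can take
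\[
\mu_s=\frac1{|O_s|}\sum_{i\in O_s}\delta_{T^{im}x}. \qedhere
\]
\end{proof}

One pattern $\Pi$ serves for infinitely many $J$, hence for all $J$. By Lemma \ref{lem:pattern}, Proposition \ref{prop:crit} applies to $C^\Pi_\pm$ and gives \eqref{Sidon}. Lemma \ref{lem:HB} then gives \eqref{Quant}. The optimality of $1/2$ was shown in Section \ref{Sect:Herman}, so Theorem \ref{thm:main} is proved. \qed

\section{Horseshoes with errors: Proof of Theorem \ref{thm:conv}}\label{Sect:conv}

\subsection{Ideas of proof}
We prove
\[
\text{(i)}\Rightarrow\text{(vi)}\Rightarrow\text{(ii)}\Rightarrow\text{(iii)}\Rightarrow\text{(iv)}\Rightarrow\text{(v)}\Rightarrow\text{(i)}.
\]
Condition (ii) forces a single function to correlate with all words of signs along a progression. A nearly worst word then yields a horseshoe with few errors. For the next two implications we build subshifts of zero entropy whose typical points can be recovered in spite of errors. We use them once to carry a given system, and once to carry all the itineraries which $X$ fails to follow.

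\subsection{Proof of (i) $\Rightarrow$ (vi) $\Rightarrow$ (ii)}
Let $\widetilde X\subset X^\N$ consist of the sequences whose set of jumps $\{n:x_{n+1}\ne Tx_n\}$ meets every interval of length $L$ in at most $1+\log_2L$ points, for every $L$. It is closed and shift-invariant. The sequences without jumps form a copy of $X$, and this copy carries all the invariant measures.

Assume (i), and let $w$ be a weight. There are $f$, $c>0$, points $z_i$ and integers $N_i$ ($i\ge1$) such that $N_{i+1}\ge2^iN_i$ and
\[
\Big|\sum_{n<N_i}w_nf(T^nz_i)\Big|\ge cN_i .
\]
Put $N_0=0$ and $x_n=T^nz_i$ for $N_{i-1}\le n<N_i$. Then $(x_n)\in\widetilde X$ and $|\sum_{n<N_i}w_nf(x_n)|\ge(c-o(1))N_i$. So $\widetilde X$ is Bohr chaotic, which proves (vi).

The implication (vi) $\Rightarrow$ (ii) is Tal's argument. Let $y$ be generic for $\kappa$. Then $(g(S^ny))$ is a weight, so \eqref{Orth} fails in the larger system for some $f$ and $x$. A suitable limit $\lambda$ of the empirical measures of $(x,y)$ satisfies $\int f\otimes g\,d\lambda\ne0$. Its second marginal is $\kappa$, and its first marginal is carried by $X$.

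\subsection{Reducing the errors: (ii) $\Rightarrow$ (iii)}
Consider the following condition: there exist $q\ge1$ and a real $g\in C(X)$ such that
\begin{equation}\label{disc}
c:=\inf_{K\ge1}\ \min_{s\in\{\pm1\}^K}\Big\|\frac1K\sum_{k<K}s_k\,g\circ T^{kq}\Big\|>0 .
\end{equation}

\begin{lem}\label{lem:disc}
Each of {\rm(ii)} and {\rm(iii)} implies \eqref{disc}.
\end{lem}

\begin{proof}
Under (iii), let $q$ be the order of the horseshoe, and take $|g|\le1$ with $g=\pm1$ on $A_\pm$. Then $c\ge1-2\eta$.

Suppose now that \eqref{disc} fails for all $q$ and $g$. Let $(f_i)_{i\ge1}$ run through a countable dense subset of $C(X,\R)$, taking each value infinitely often. For a word $u$ of signs, put
\[
M_uf=\frac1{|u|}\sum_{n<|u|}u_n\,f\circ T^n .
\]
Start with the one-letter word $u^0=1$. The failure of \eqref{disc} for $q=|u^{i-1}|$ and $g=M_{u^{i-1}}f_i$ gives a concatenation $u^i$ of words $\pm u^{i-1}$ such that $\|M_{u^i}f_i\|<1/i$.

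Let $Y\subset\{\pm1\}^\Z$ be the non-empty subshift of sequences which, for every $i$, are concatenations of words $\pm u^i$. Every $y\in Y$ is orthogonal to $(X,T)$. Hence $\int f(x)y_0\,d\lambda=0$ for all $f$ and all invariant measures $\lambda$ on $X\times Y$, and (ii) fails.
\end{proof}

\begin{lem}\label{lem:James}
If \eqref{disc} holds, then for every $\eta>0$ there is an $\eta$-horseshoe over every finite alphabet.
\end{lem}

\begin{proof}
Let $0<\eps<1$. Choose $u\in\{\pm1\}^L$ so that $G_0=\frac1L\sum_{k<L}u_k\,g\circ T^{kq}$ has norm at most $c/(1-\eps)$. Put $G=G_0/\|G_0\|$, $\ell=qL$ and
\[
A_\pm=\{x:\ \pm G(x)G(T^\ell x)\ge1/4\}.
\]
Given $s\in\{\pm1\}^K$, choose signs $t_0,\dots,t_K$ with $t_kt_{k+1}=s_k$. Apply \eqref{disc} to the word $(t_0u)\cdots(t_Ku)$. After replacing $t$ by $-t$ if necessary, we find $x$ with
\[
\sum_{k=0}^K\big(1-t_kG(T^{k\ell}x)\big)\le\eps(K+1).
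\]
The terms are non-negative, so $t_kG(T^{k\ell}x)<1/2$ for at most $4\eps K$ indices. Hence $T^{k\ell}x\in A_{s_k}$ for all but $8\eps K$ indices $k<K$.

For an alphabet $\Sigma\subset\{\pm1\}^r$, the sets $\bigcap_{i<r}T^{-i\ell}A_{a_i}$, $a\in\Sigma$, form an $8r\eps$-horseshoe of order $r\ell$.
\end{proof}

\subsection{Hierarchical subshifts}\label{sub:hier}
Put $\eps_j=2^{-j-2}$ and $H_j=H(\eps_j)$ for $j\ge0$. Suppose that we are given finite non-empty sets of \emph{labels} $\Lambda_j$, with $\Lambda_0$ a single point, together with integers $K_j$ and maps $\beta_j$ such that
\begin{equation}\label{room}
2^{K_j}\ge|\Lambda_{j+1}|\,H_{j+1},\qquad\beta_j:\Lambda_{j+1}\to\Lambda_j^{K_j}.
\end{equation}
Note that $K_j\to\infty$. Put $L_0=1$ and $L_{j+1}=K_jL_j$. Let $\Sigma=\Lambda_0\times[H_0]$; this alphabet does not depend on the data.

We define maps $W_j:\Lambda_j\times[H_j]\to\Sigma^{L_j}$ by induction. The map $W_0$ is the identity. By Lemma \ref{lem:code}, there is an injection $c_j:\Lambda_{j+1}\times[H_{j+1}]\to[H_j]^{K_j}$ with $(1-\eps_j)$-separated image. Let $W_{j+1}(a,h)$ be the concatenation of the words
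\[
W_j\big(\beta_j(a)_k,\ c_j(a,h)_k\big),\qquad k=0,\dots,K_j-1 .
\]

We claim that $W_j$ is injective and that its image $\cW_j$ is $\delta_j$-separated, where
\[
\delta_j=\prod_{i<j}(1-\eps_i)\ge1/2 .
\]
For the inductive step, compare a word of $\cW_{j+1}$ with a window at offset $t$ in a concatenation of two such words. If $L_j\nmid t$, each of the $K_j$ subwords contributes at least $\delta_jL_j$ differences. If $L_j\mid t$, at least $(1-\eps_j)K_j$ of them do, by the choice of $c_j$, unless $t=0$ and the two words have the same index. This proves the claim.

Let $\Omega\subset\Sigma^\Z$ be the non-empty subshift of sequences which, for every $j$, are concatenations of words of $\cW_j$. We call these words the \emph{$j$-blocks}. By separation, the decomposition into $j$-blocks is unique. The entropy of $\Omega$ is at most $L_{j+1}^{-1}\log|\cW_{j+1}|\le L_j^{-1}\log2$ for every $j$, so it is zero.

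Let $[-p_j,L_j-p_j)$ be the place of the $j$-block containing the origin. Let $\Omega'$ be the Borel set of $\omega\in\Omega$ for which $p_j\to\infty$ and $p_j/L_j\to0$ along some subsequence.

\begin{lem}\label{lem:iso}
The set $\Omega'$ has full measure for every invariant measure. If $\omega\in\Omega'$ and $\omega'\in\Omega\setminus\{\omega\}$, then $\{n\in\N:\omega_n\ne\omega_n'\}$ has upper density at least $1/2$.
\end{lem}

\begin{proof}
Under an invariant measure, $p_j$ is uniform on $[0,L_j)$, and $p_{j+1}\equiv p_j\pmod{L_j}$. So the digits $e_j=\lfloor p_{j+1}/L_j\rfloor$ are independent and uniform on $[0,K_j)$. By the Borel--Cantelli lemma, there is almost surely a subsequence along which $e_j\ge1$ and $e_j/K_j\to0$. This proves the first assertion.

For $\omega\in\Omega'$, the intervals $[-p_j,L_j-p_j)$ of the subsequence exhaust $\Z$. So they eventually contain a difference between $\omega$ and $\omega'$. By separation they then contain at least $L_j/2$ differences. At least $L_j/2-p_j$ of these lie in $[0,L_j)$.
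\end{proof}

\subsection{Proof of (iii) $\Rightarrow$ (iv)}
By Lemmas \ref{lem:disc} and \ref{lem:James}, there is a $\frac15$-horseshoe $\bA$ over the above alphabet $\Sigma$. Let $\ell$ be its order. Let $(Z,\kappa,R)$ be ergodic of zero entropy. Replacing it by an ergodic joining with the rotation on $\Z/\ell^2\Z$, we may assume that there is $\rho:Z\to\Z/\ell^2\Z$ with $\rho\circ R=\rho+1$. On $Z'=\{\rho\equiv0\bmod\ell\}$, the map $R^\ell$ is ergodic and has zero entropy.
\medskip

{\bf Step 1: a factor of $T^\ell$.} By Krieger's theorem \cite{Kri,DGS}, an ergodic automorphism of finite entropy is isomorphic to a uniquely ergodic subshift on a finite alphabet. Let $Y$ be such a model of $(Z',R^\ell)$. By the variational principle, it has zero topological entropy.

For $j\ge1$, let $\Lambda_j$ be the set of words of $Y$ of length $L_j$, and let $\beta_j$ cut a word into $K_j$ equal pieces. Since $Y$ has zero entropy, \eqref{room} holds when the $K_j$ are successively chosen large enough. Replacing each $1$-block by its label defines an equivariant map on $\Omega$ which sends every $j$-block to its label. It therefore sends $\Omega'$ into $Y$. By unique ergodicity, $(Z',R^\ell)$ is a factor of every invariant measure on $\Omega$.

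Fix a point of $\Omega$. For each $K$, choose a point of $X$ which follows its first $K$ symbols with at most $K/5$ errors. Take a limit of the empirical measures of these pairs under $T^\ell\times\sigma$, and then a suitable ergodic component. We get an ergodic measure $\lambda$ which gives mass at least $4/5$ to the closed set $\{(x,\omega):x\in A_{\omega_0}\}$. Hence the Borel set
\[
\big\{(x,\omega)\in X\times\Omega':\ \{k\in\N:T^{k\ell}x\notin A_{\omega_k}\}\text{ has upper density}\le1/5\big\}
\]
has full measure. If it contains $(x,\omega)$ and $(x,\omega')$, then $\omega$ and $\omega'$ differ on a set of upper density at most $2/5$. So $\omega=\omega'$, by Lemma \ref{lem:iso}. By the Lusin--Souslin theorem, this set is the graph of a Borel map.

Let $\mu_0$ be the first marginal of $\lambda$. It is $T^\ell$-ergodic, and we have obtained a factor map $\phi:(X,\mu_0,T^\ell)\to(Z',R^\ell)$.
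\medskip

{\bf Step 2: a factor of $T$.} As in \cite{FFRS}, we use an obstruction to the existence of roots. Put $\mu_j=T^j_*\mu_0$. The least period $d$ of this sequence divides $\ell$. The function $\chi=\exp(2\pi i\,\rho\circ\phi/\ell^2)$ satisfies, $\mu_0$-a.e.,
\[
\chi^\ell=1,\qquad\chi\circ T^\ell=e^{2\pi i/\ell}\chi .
\]
Since $T^d$ preserves $\mu_0$, the quotient $\chi\circ T^d/\chi$ is well defined and $T^\ell$-invariant. So it is a constant $\zeta$, with $\zeta^\ell=1$ and $\zeta^{\ell/d}=e^{2\pi i/\ell}$. Hence $e^{2\pi id/\ell}=1$, and $d=\ell$.

The measures $\mu_1,\dots,\mu_\ell$ are thus distinct and $T^\ell$-ergodic, hence mutually singular. Their average $\mu$ is $T$-ergodic. Define
\[
\Phi=R^{j-\ell}\circ\phi\circ T^{\ell-j}\quad\mu_j\text{-a.e.}\qquad(1\le j\le\ell).
\]
Then $\Phi\circ T=R\circ\Phi$ and $\Phi_*\mu=\kappa$, which proves (iv).

\subsection{Proof of (iv) $\Rightarrow$ (v)}
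Suppose that, for some $\eta>0$, there is no $\eta$-horseshoe with disjoint steps. Fix a countable base of $X$. Enumerate as $\mathbf B^1,\mathbf B^2,\dots$ the families over $\Sigma$ whose members are finite unions of closures of basic sets.

We apply Subsection \ref{sub:hier} with $\Lambda_j=\{\pm1\}$ for $j\ge1$ and any admissible $K_0$. Suppose that $W_j$ has been constructed, where $j\ge1$. Let $\cE$ consist of all subsets of $[0,2L_j)$ with fewer than $L_j/4$ elements. Let $\mathbf B'$ be the recoding of $(\mathbf B^j,1)$ by $(W_j,\cE)$, and put $C_\pm=\bigcup_hB'_{(\pm1,h)}$.

By Lemma \ref{lem:recode}(a), this pair has disjoint steps of order $L_j$. So it is not an $\eta$-horseshoe of that order, and there is a word $s\in\{\pm1\}^K$ such that
\begin{equation}\label{kill}
\#\{k<K:\ T^{kL_j}x\notin C_{s_k}\}>\eta K\qquad\text{for all }x\in X .
\end{equation}
Repetitions $ss\cdots s$ have the same property, so we may assume that $2^K\ge2H_{j+1}$. We put $K_j=K$ and $\beta_j(1)=\beta_j(-1)=s$. This completes the construction of $\Omega$.

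Let $x\in X$, $\omega\in\Omega$ and $j\ge1$, and consider the set of errors
\[
E=\{n\in\N:\ T^nx\notin B^j_{\omega_n}\}.
\]
Take a $(j+1)$-block of $\omega$ starting at $p\ge0$. Its $j$-blocks have labels $s_0,\dots,s_{K_j-1}$. By \eqref{kill} applied to $T^px$, for more than $\eta K_j$ values of $k$ the set $E$ has at least $L_j/4$ elements in $[p+kL_j,\,p+(k+2)L_j)$. Each integer lies in at most two such intervals. So $E$ has lower density at least $\eta/8$.

Now take any ergodic measure on $\Omega$. It has zero entropy, so (iv) gives a factor map $\phi$ onto it from some ergodic $(X,\mu,T)$. Approximate the sets $\{x:\phi(x)_0=a\}$ from inside by compact sets, and cover these by small basic sets. We find $j$ such that
\[
\mu\{x:\ x\notin B^j_{\phi(x)_0}\}<\eta/8 .
\]
For $\mu$-a.e.\ $x$ and $\omega=\phi(x)$, the set $E$ then has density less than $\eta/8$. This is a contradiction.

\subsection{Proof of (v) $\Rightarrow$ (i)}
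Let $w$ be a weight with $|w_n|\le1$, and let $\delta=\limsup\frac1N\sum_{n<N}|w_n|$. Take a $\frac\delta8$-horseshoe with disjoint steps, of order $m$, and the corresponding function $f$ of Section \ref{Sect:Sidon}. For some $0\le r<m$ we have
\[
\limsup_{K\to\infty}\frac1K\sum_{k<K}|w_{km+r}|\ge\delta .
\]
Apply Lemma \ref{lem:block} to $b_n=w_{n-m+r}$ ($n<Km$), where $w_n=0$ for $n<0$. Take for $x$ a point which follows $s$ with at most $\delta K/8$ errors. We get
\[
\Big\|\sum_{n<(K-1)m+r}w_n\,(f\circ T^{m-r})\circ T^n\Big\|\ge\frac12\sum_{k<K-1}|w_{km+r}|-\frac{\delta K}4 .
\]
So $w$ is not uniformly orthogonal to $(X,T)$. Theorem \ref{thm:conv} is proved. \qed

\section{Time reversal: Proof of Theorem \ref{thm:ex}}\label{Sect:ex}

The idea is that an orbit may correlate with a certain long word only if it has earlier displayed a run of zeros. The price is small in density. But it cannot be paid for infinitely many words at the same place.

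\subsection{The subshift}
We may assume that $\eta<1$. The Rudin--Shapiro signs $(\rho_n)$ satisfy
\begin{equation}\label{RS}
\Big|\sum_{n<M}\rho_ne^{in\theta}\Big|\le5\sqrt M
\end{equation}
for all $M$ and $\theta$ \cite{Rud}. Put $C_r=50\cdot3^{2r+1}10^{3r}$ and $N_0=1$. For $r\ge1$, choose a multiple $N_r$ of $10^r$ so large that
\[
N_r\ge4rN_{r-1},\qquad5\sqrt{N_r}+4r+2\le\frac{N_r}{10^r},\qquad
\eta_r:=\frac{2(r+1)C_r}{N_r}\le\frac{\eta\,2^{-r}}{N_{r-1}} .
\]

Let $x\in\{-1,0,1\}^\Z$, $r\ge1$ and $t\in\Z$. We call $(r,t)$ an \emph{alarm} for $x$ if
\begin{equation}\label{alarm}
\Big|\sum_{n<M}\rho_n\,g(\sigma^{t+N_r+n}x)\Big|>10^{-r}N_r
\end{equation}
for some multiple $M\le N_r$ of $10^{-r}N_r$ and some indicator $g$ of a cylinder on the coordinates $[-r,r]$. This depends only on the symbols in the \emph{window} $[t+N_r-r,\ t+2N_r+r)$. Define
\[
X=\{x:\ x_t=x_{t+1}=\dots=x_{t+r}=0\text{ for every alarm }(r,t)\text{ of }x\}.
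\]
This is a subshift. We need two facts, valid for all $x\in\{-1,0,1\}^\Z$.

\begin{itemize}
\item[(a)] If the window contains at most two non-zero symbols, then $(r,t)$ is not an alarm.
\item[(b)] Among $N_r$ consecutive values of $t$, at most $C_r$ give an alarm $(r,t)$.
\end{itemize}
In case (a), the values of $g$ in \eqref{alarm} are constant with at most $4r+2$ exceptions, and \eqref{RS} applies. For (b), fix $g$ and $M$. By \eqref{RS} and Parseval's identity, the squares of the sums in \eqref{alarm} add up to at most $25M\cdot2N_r\le50N_r^2$. So at most $50\cdot10^{2r}$ of these sums exceed the threshold. There are $3^{2r+1}10^r$ pairs $(g,M)$.

\subsection{The shift is not Bohr chaotic}
Put $w_{N_r+n}=\rho_n$ for $r\ge1$ and $0\le n<N_r$, and $w_n=0$ elsewhere. This is a weight.

Let $x\in X$. If $(r,0)$ were an alarm for infinitely many $r$, then $x_n=0$ for all $n\ge0$, contradicting (a). So $(r,0)$ is not an alarm for large $r$. Let $f$ be locally constant with $|f|\le1$. For large $r$ and $N_r\le N<N_{r+1}$, we get
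\[
\Big|\sum_{n<N}w_nf(\sigma^nx)\Big|\le\sum_{i<r}N_i+(3^{2r+1}+1)10^{-r}N_r=o(N).
\]
Locally constant functions are dense, so $w$ is orthogonal to $(X,\sigma)$.

\subsection{Correcting a sequence from right to left}
Let $y\in\{-1,0,1\}^\Z$ vanish at all positive times. Put $x_n=0$ for $n>0$. For $n=0,-1,-2,\dots$ in turn, put $x_n=0$ if $n\in[t,t+r]$ for some alarm $(r,t)$ of $x$, and $x_n=y_n$ otherwise. The windows of these alarms lie to the right of $n$, because $N_r>2r$. So $x$ is well defined, and $x\in X$.

We claim that the alarms of level $r$ erase at most $\eta_rN$ places in $(-N,0]$. By (a), every alarm satisfies $t+N_r-r\le0$, hence $t+r\le-N_r/2$. So nothing is erased if $N\le N_r/2$. Otherwise the relevant $t$ lie in $(-N-r,-r]$. By (b) there are at most $\lceil N/N_r\rceil C_r\le2NC_r/N_r$ of them, and each erases $r+1$ places. This proves the claim.

Since $\sum_r\eta_r\le\eta$, the cylinders $\{x_0=\pm1\}$ form an $\eta$-horseshoe of order $1$.

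\subsection{The inverse is Bohr chaotic}
We use the real function $x\mapsto x_0$, so it is enough to consider a real weight $v$ with $|v_n|\le1$. Let $\delta=\limsup\frac1N\sum_{n<N}|v_n|$. Choose $R$ with $2^{-R}<\delta$, and a residue class $P$ modulo $N_R$ such that
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N,\ n\in P}|v_n|\ge\frac\delta{N_R}.
\]
Put $y_{-n}=\operatorname{sign}v_n$ for $n\in P\cap\N$, and let $y$ vanish elsewhere. Let $x\in X$ be the corrected sequence.

A window of level $r\le R$ has length at most $2N_R$, so it contains at most two non-zero symbols. By (a), all the alarms of $x$ have level greater than $R$. Therefore
\[
\limsup_{N\to\infty}\frac1N\sum_{n<N}v_nx_{-n}\ge\frac\delta{N_R}-\sum_{r>R}\eta_r\ge\frac{\delta-2^{-R}}{N_R}>0 .
\]
Theorem \ref{thm:ex} is proved. \qed

\section{Appendix A. Separated codes exist}

Here we prove Lemma \ref{lem:code}. Let $H=H(\eps)$, and choose $2^K$ indexed words in $[H]^K$, with all letters independent and uniform. Fix indices for $u,v,v'$ and an offset $0\le t<K$, excluding the case where $t=0$ and $u,v$ have the same index.

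Each of the $K$ equalities $u_k=(vv')_{k+t}$ compares two different random letters, and each letter occurs in at most two of these equalities. So among any $n$ of the equalities, at least $n/3$ involve pairwise disjoint pairs of letters. Hence more than $\eps K$ of them hold with probability at most
\[
2^KH^{-\eps K/3}\le32^{-K}.
\]
There are at most $K8^K$ choices of indices and offset, and $K8^K32^{-K}<1$. So some choice of words avoids all these events. These words are distinct and form a $(1-\eps)$-separated set. \qed

\end{document}
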